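\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\id}{\boldsymbol{I}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
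\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\GOE}{\mathsf{GOE}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\toP}{\stackrel{p}{\longrightarrow}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\title{Optimizing the Sherrington--Kirkpatrick Hamiltonian:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bA$ be an $n\times n$ matrix from the Gaussian orthogonal ensemble. Montanari proved that, if the Parisi measure is supported on an interval at low temperature, then $C(\eps)n^2$ operations suffice to find a sign vector $\bsigma$ at which $\ip{\bsigma}{\bA\bsigma}$ is within a factor $1-\eps$ of its maximum, with high probability. We give a short proof of this theorem. To each function $F:\reals^K\to\{+1,-1\}$ we attach a deterministic algorithm, whose limiting energy is an explicit expression in the Doob martingale of $F$. This expression is stable in $L^2$, so it is enough to take $F$ close to the sign of the Parisi diffusion. The proof needs no state evolution theorem, no numerical scheme for the diffusion and no rounding of the output. Of the Parisi formula it uses only Guerra's upper bound.

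As a side result, taking $F$ to be the sign of the sum of its arguments gives energy per spin approaching $0.76276$, with no assumption. The optimum is numerically $0.76317$.
\end{abstract}

\section{Introduction and main result}

Let $\bA\sim\GOE(n)$. This is a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent centered Gaussians, with variance $2/n$ on the diagonal and $1/n$ elsewhere. The Sherrington--Kirkpatrick Hamiltonian \cite{SK75} and its normalized maximum are
\begin{equation}
H_n(\bsigma)=\frac12\ip{\bsigma}{\bA\bsigma}\,,\qquad
\OPT_n=\frac1n\max_{\bsigma\in\{+1,-1\}^n}H_n(\bsigma)\,.
\end{equation}
Montanari \cite{Mon19} showed that, under an assumption on the Parisi measure, a near-maximizer of $H_n$ can be found in time proportional to the size of the input. The purpose of this paper is to give a simpler proof.

The assumption is phrased in terms of Parisi's functional. Given a probability measure $\mu$ on $[0,1]$, write $\mu(t)=\mu([0,t])$. For $\beta>0$, let $\Phi_\mu:[0,1]\times\reals\to\reals$ solve
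\begin{equation}\label{eq:PDE}
\partial_t\Phi+\frac{\beta^2}{2}\Big(\partial_{xx}\Phi+\mu(t)\,(\partial_x\Phi)^2\Big)=0\,,\qquad \Phi(1,x)=\log 2\cosh x\,,
\end{equation}
and set
\begin{equation}\label{eq:Par}
\Par_\beta(\mu)=\Phi_\mu(0,0)-\frac{\beta^2}{2}\int_0^1t\,\mu(t)\,\de t\,.
\end{equation}
This functional has a unique minimizer $\mu_\beta$, the Parisi measure \cite{AC15b,JT16}. Talagrand \cite{Tal06} proved that $\Par_\beta(\mu_\beta)$ is the limiting free energy. We will only need the easier half of that statement.

\begin{theorem}[Guerra \cite{Gue03}]\label{thm:Guerra}
For all $n\geq 1$, $\beta>0$ and $\mu$, we have $\frac1n\E\log\sum_{\bsigma\in\{+1,-1\}^n}e^{\beta H_n(\bsigma)}\le\Par_\beta(\mu)$. In particular, $\E\,\OPT_n\le\Par_\beta(\mu)/\beta$.
\end{theorem}

The hypothesis of \cite{Mon19} is that $\mu_\beta(t)$ increases strictly until it reaches one. Equivalently:

\begin{assumption}\label{ass:FRSB}
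For some $\beta_0<\infty$ and every $\beta>\beta_0$, the support of $\mu_\beta$ is an interval $[0,q_*(\beta)]$.
\end{assumption}

A recent preprint of Lopatto \cite{Lop26} establishes this property with $\beta_0=1$. We do not rely on it, and prove the theorem in its original form.

\begin{theorem}[Montanari \cite{Mon19}]\label{thm:Main}
Suppose that Assumption \ref{ass:FRSB} holds, and let $\eps>0$. There is a deterministic algorithm $\bA\mapsto\bsigma_*\in\{+1,-1\}^n$ with the following properties.
\begin{itemize}
\item[$(i)$] It performs at most $C(\eps)\,n^2$ operations.
\item[$(ii)$] For $\bA\sim\GOE(n)$, with probability tending to one as $n\to\infty$,
\[
\ip{\bsigma_*}{\bA\bsigma_*}\ge(1-\eps)\max_{\bsigma\in\{+1,-1\}^n}\ip{\bsigma}{\bA\bsigma}\,.
\]
\end{itemize}
\end{theorem}

\begin{remark}[Computation model]
As in \cite{Mon19}, we count operations on real numbers (arithmetic, comparisons and square roots), and we do not count precomputation that depends only on $\eps$. There the algorithm has oracle access to $\mu_\beta$ and to the solution of \eqref{eq:PDE}. Here it only consults a finite table of constants; see Remark \ref{rem:Table}.
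\end{remark}

Section \ref{sec:Algo} defines an algorithm for an arbitrary sign-valued function $F$ and computes its energy. Section \ref{sec:Proof} chooses $F$ and proves Theorem \ref{thm:Main}. Apart from textbook probability, the proof takes two results from the literature: Theorem \ref{thm:Guerra}, and the well-posedness of the equation \eqref{eq:PDE} (Proposition \ref{prop:PDE}). Appendix \ref{app:Explicit} works out an explicit choice of $F$. We do not revisit the further results of \cite{Mon19} on the TAP equations and on universality.

\subsection{Further background}

The algorithm of \cite{Mon19} moves by nearly orthogonal increments, an idea that Subag \cite{Sub21} had used on the sphere. It is an approximate message passing iteration, designed so that each coordinate follows a martingale attached to the Parisi measure. We keep the orthogonal increments and this martingale. The analysis in \cite{Mon19} combines the state evolution theory originating in \cite{Bol14,BM11} with a truncation, an error analysis of an Euler scheme, and a rounding procedure. The resulting energy is then identified through Talagrand's theorem and the derivative of the free energy in $\beta$. El Alaoui, Montanari and Sellke \cite{AMS21} extended the method to mixed $p$-spin models, working at zero temperature. Jekel, Sandhu and Shi \cite{JSS24} gave a different algorithm, based on Hessian ascent.

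The closest work to ours is by Herman, Chakrabarti, Kim and Ozgul \cite{HCKO26}. They replace state evolution by an exact statement: if a Gaussian matrix is applied to adaptively chosen orthonormal vectors, and the products are corrected by independent noise in the directions already explored, then the results are independent standard Gaussian vectors. This device rests on Bolthausen's conditioning argument \cite{Bol14}. It was used as a tool of analysis by Li and Wei \cite{LW22} and by Reeves \cite{Ree25}, and \cite{HCKO26} runs it as an algorithm. We do the same. Lemma \ref{lem:Gauss} and the identity \eqref{eq:Energy} are versions of facts from these papers, and we include their proofs. The aim of \cite{HCKO26} is a quantitative bound, $O(n^2/\eps)$ operations under a zero-temperature hypothesis, and their proof involves fine estimates for an Euler scheme, followed by clipping and rounding. Like \cite{Mon19}, we obtain no bound on $C(\eps)$.

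What is new here is the choice of the vectors to which the matrix is applied. The proofs above build the iterates forward in time so as to track a diffusion. They must control the accumulated error, and then move the last iterate to the hypercube. We instead fix the \emph{last} iterate, as a sign-valued function of finitely many Gaussians, and obtain the earlier ones by conditional expectation. They automatically form a martingale that ends at a vertex of the hypercube. By Pythagoras' theorem, one $L^2$ distance at the final time controls the errors at all times (Lemma \ref{lem:Approx}). An $L^2$-continuous energy functional for functions of finitely many Gaussians also appears, for trees of large degree, in \cite{Ope26}.

The facts about the Parisi measure in Section \ref{sec:Proof} are known, and we prove them for completeness. For the optimality conditions see \cite{AC15a,JT17}. The bound on $1-q_*$ is from \cite{Mon19}. The comparison of $\Par_\beta$ with the correlation between a martingale and a Brownian motion is an instance of the duality studied in \cite{AMS21,Mou23}.

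\subsection{Notations}

We write $|\bx|$ for the Euclidean norm of a vector, $\|Y\|_2=(\E Y^2)^{1/2}$ for a random variable, and $\toP$ for convergence in probability as $n\to\infty$. We set $\sign(0)=1$. A function on $\reals^k$ acts on $k$ vectors coordinate by coordinate: $f(\bu^1,\dots,\bu^k)_i=f(u^1_i,\dots,u^k_i)$. It is a \emph{step function} if there is a partition of $\reals$ into finitely many intervals such that $f$ is constant on each product of $k$ of them. A step function is evaluated by finitely many comparisons and a table lookup.

\section{A general algorithm}\label{sec:Algo}

Fix $K\ge2$ and a Borel function $F:\reals^K\to\{+1,-1\}$, both independent of $n$. Let $U=(U_1,\dots,U_K)\sim\normal(0,\id_K)$. Set $f_0=0$ and, for $1\le k\le K$,
\begin{equation}
f_k(u_1,\dots,u_k)=\E\,F(u_1,\dots,u_k,U_{k+1},\dots,U_K)\,,\qquad d_k=f_k-f_{k-1}\,.
\end{equation}
Thus $F=d_1+\dots+d_K$, and $D_k=d_k(U_1,\dots,U_k)$ are the increments of the Doob martingale of $F(U)$. Define
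\begin{equation}\label{eq:V}
a_k=\|D_k\|_2\,,\qquad b_k=\E\{F(U)\,U_k\}\,,\qquad V(F)=\sum_{k=1}^{K-1}a_k\,b_{k+1}\,.
\end{equation}
For $k\ge2$, the variable $D_k$ is centered given $U_1,\dots,U_{k-1}$. Also, $D_k$ is independent of $U_j$ for $j>k$. Therefore
\begin{equation}\label{eq:Orth}
\E\{D_jD_k\}=a_k^2\,\one_{j=k}\,,\qquad \E\{U_jD_k\}=b_k\,\one_{j=k}\,.
\end{equation}

The algorithm gives up the last $K$ spins and uses their couplings as a source of noise. Assume $n>K$ (otherwise return any sign vector) and put $m=n-K$. Let $\bW$ be the top-left $m\times m$ block of $\sqrt n\bA$, and let $\bz^k\in\reals^m$ consist of the first $m$ entries of column $m+k$ of $\sqrt n\bA$. Then $\bW,\bz^1,\dots,\bz^K$ are independent, $\bW/\sqrt m\sim\GOE(m)$, and $\bz^k\sim\normal(0,\id_m)$.

\begin{description}
\item[The iteration.] Start from $\bu^1=\bz^1$ and $\bPi_0=\id_m$. For $k=1,\dots,K$, let
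\begin{equation}\label{eq:GS}
\bd^k=d_k(\bu^1,\dots,\bu^k)\,,\qquad
\be^k=\frac{\bPi_{k-1}\bd^k}{|\bPi_{k-1}\bd^k|}\,,\qquad
\bPi_k=\bPi_{k-1}-\be^k(\be^k)^{\sf T}\,,
\end{equation}
and, if $k<K$,
\begin{equation}\label{eq:Update}
\bu^{k+1}=\bPi_k\bW\be^k+(\id_m-\bPi_k)\,\bz^{k+1}\,.
\end{equation}
In the degenerate case $\bPi_{k-1}\bd^k=0$, take instead $\be^k=0$ and $\bu^{k+1}=\bz^{k+1}$.
\item[The output.] Let $\bx=F(\bu^1,\dots,\bu^K)\in\{+1,-1\}^m$, and return $\bsigma_*=(\bx,1,\dots,1)$.
\end{description}

In words, the $\be^k$ are obtained from the $\bd^k$ by the Gram--Schmidt procedure, and $\bPi_k$ projects onto the orthogonal complement of $\be^1,\dots,\be^k$. The cost is $O(Kn^2)$ operations and $O(Kn)$ evaluations of $F,d_1,\dots,d_K$. If $F$ is a step function then so is each $d_k$, and the total cost is at most $C(F)\,n^2$.

\begin{lemma}\label{lem:Gauss}
The vectors $\bu^1,\dots,\bu^K$ are independent with law $\normal(0,\id_m)$. Further, $\E\{\ip{\be^k}{\bW\be^k}^2\}\le2$ for each $k$.
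\end{lemma}

\begin{proof}
Let $\cG_k=\sigma(\bu^1,\dots,\bu^k)$, so that $\be^j$ and $\bPi_j$ are $\cG_k$-measurable for $j\le k$. Let $\bW'$ be a copy of $\bW$, independent of $\bA$. We show by induction that, conditionally on $\cG_k$,
\begin{itemize}
\item[$(*)$] $\bPi_{k-1}\bW\bPi_{k-1},\bz^{k+1},\dots,\bz^K$ are independent, the first has the law of $\bPi_{k-1}\bW'\bPi_{k-1}$, and the others are standard Gaussian.
\end{itemize}
This is clear for $k=1$. Assume it for $k$, condition on $\cG_k$, and suppose first that $\be^k\ne0$. The three quantities
\[
\ip{\be^k}{\bW\be^k}\,,\qquad \bPi_k\bW\be^k\,,\qquad \bPi_k\bW\bPi_k
\]
are functions of $\bPi_{k-1}\bW\bPi_{k-1}$, so we may compute their joint law with $\bW'$ in place of $\bW$. Since the law of $\bW'$ is orthogonally invariant, we may also work in a basis that contains $\be^k$ and diagonalizes $\bPi_{k-1}$. There they involve disjoint sets of entries of $\bW'$. Hence they are independent, and the first two have laws $\normal(0,2)$ and $\normal(0,\bPi_k)$. This gives the moment bound.

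If $k<K$, it follows from \eqref{eq:Update} that, given $\cG_k$, the vector $\bu^{k+1}$ has law $\normal(0,\id_m)$ and is independent of $(\bPi_k\bW\bPi_k,\bz^{k+2},\dots,\bz^K)$. The same is true when $\be^k=0$, since then $\bu^{k+1}=\bz^{k+1}$ and $\bPi_k=\bPi_{k-1}$. So $\bu^{k+1}$ is standard Gaussian and independent of $\cG_k$, and $(*)$ holds for $k+1$.
\end{proof}

\begin{theorem}\label{thm:Value}
For every Borel function $F:\reals^K\to\{+1,-1\}$, the output satisfies $H_n(\bsigma_*)/n\toP V(F)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Gauss}, the rows $(u^1_i,\dots,u^K_i)$, $i\le m$, are independent copies of $U$. The law of large numbers and \eqref{eq:Orth} give
\begin{equation}\label{eq:LLN}
\frac1m\ip{\bd^j}{\bd^k}\toP a_k^2\,\one_{j=k}\,,\qquad
\frac1m\ip{\bu^j}{\bd^k}\toP b_k\,\one_{j=k}\,,\qquad
\frac1m|\bu^j|^2\toP1\,.
\end{equation}
If $a_k=0$, then $b_k=0$ and, almost surely, $\bd^k=\be^k=0$. If $a_k>0$, then
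\begin{equation}\label{eq:Close}
\Big|\be^k-\frac{\bd^k}{a_k\sqrt m}\Big|\toP0\,.
\end{equation}
Indeed, by induction and \eqref{eq:LLN} we have $\ip{\be^j}{\bd^k}/\sqrt m\toP0$ for $j<k$. Hence $|\bPi_{k-1}\bd^k-\bd^k|/\sqrt m\toP0$, while $|\bd^k|/\sqrt m\toP a_k$.

The vector $\bx=\bd^1+\dots+\bd^K$ lies in the span of the $\be^k$, so $\bx=\sum_kc_k\be^k$ with $c_k=\ip{\bx}{\be^k}$. For $j<k$ we have $\bPi_j\be^k=\be^k$. Thus \eqref{eq:Update} gives $\ip{\be^k}{\bW\be^j}=\ip{\be^k}{\bu^{j+1}}$, unless $\be^j=0$, in which case $c_j=0$. Therefore
\begin{equation}\label{eq:Energy}
\frac12\ip{\bx}{\bW\bx}=\sum_{j<k}c_j\,c_k\ip{\be^k}{\bu^{j+1}}+\frac12\sum_kc_k^2\,\ip{\be^k}{\bW\be^k}\,.
\end{equation}
By \eqref{eq:LLN} and \eqref{eq:Close},
\[
\frac{c_j}{\sqrt m}\toP a_j\,,\qquad \frac{c_k\ip{\be^k}{\bu^{j+1}}}{m}\toP b_k\,\one_{k=j+1}\,,
\]
and these limits hold trivially when $a_j=0$, respectively $a_k=0$. The last sum in \eqref{eq:Energy} is $O(m)$ in $L^1$, by Lemma \ref{lem:Gauss} and $c_k^2\le m$. Hence $\ip{\bx}{\bW\bx}/(2m^{3/2})\toP V(F)$.

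Finally, $H_n(\bsigma_*)$ differs from $\ip{\bx}{\bW\bx}/(2\sqrt n)$ by at most $\sum_{j>m}\sum_{i\le n}|A_{ij}|$, whose expectation is at most $K\sqrt{2n}$.
\end{proof}

The next lemma produces good functions $F$ from martingales. It requires no regularity of the martingale. From now on, $(B_t)_{t\ge0}$ is a standard Brownian motion and $(\cF_t)_{t\ge0}$ is its completed natural filtration.

\begin{lemma}\label{lem:Approx}
Let $q\in(0,1]$, and let $(M_t)_{t\le q}$ be an $(\cF_t)$-martingale with $|M_q|\le1$ and $\E M_t^2=t$ for all $t\le q$. Then
\[
\sup_FV(F)\ge\E\{M_qB_q\}-2\sqrt{1-q}\,,
\]
where the supremum is over all $K\ge2$ and all step functions $F:\reals^K\to\{+1,-1\}$.
\end{lemma}

\begin{proof}
Since $(1-|M_q|)^2\le1-M_q^2$, we have $\|\sign(M_q)-M_q\|_2\le\sqrt{1-q}$. Fix $\eta>\sqrt{1-q}$. For $K=2^\ell$ and $\delta=q/K$, realize $U$ as $U_k=(B_{k\delta}-B_{(k-1)\delta})/\sqrt\delta$. The $\sigma$-algebras $\sigma(U)$ increase with $\ell$ and generate $\cF_q$ up to null sets. So the event $\{M_q\ge0\}$ is approximated in probability, as $\ell\to\infty$, by events $\{U\in E\}$ with $E$ Borel. In turn, $E$ is approximated in Gaussian measure by finite unions of boxes. For all large $\ell$ we thus obtain a sign-valued step function $F$ with
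\begin{equation}\label{eq:Eta}
\|F(U)-M_q\|_2\le\eta\,.
\end{equation}

Let $\Delta_k=M_{k\delta}-M_{(k-1)\delta}$, so that $\|\Delta_k\|_2=\sqrt\delta$. For $k\ge1$ we have $f_k(U_1,\dots,U_k)=\E\{F(U)\,|\,\cF_{k\delta}\}$, and $f_0=M_0=0$. Hence the variables $D_k-\Delta_k$ are orthogonal and sum to $F(U)-M_q$. It follows that
\[
\sum_{k=1}^K(a_k-\sqrt\delta)^2\le\sum_{k=1}^K\|D_k-\Delta_k\|_2^2\le\eta^2\,.
\]
Moreover $\sum_kb_k^2\le1$ by Bessel's inequality, and $\sqrt\delta\sum_kb_k=\E\{F(U)B_q\}$. By Cauchy--Schwarz and \eqref{eq:Eta},
\[
V(F)\ge\sqrt\delta\sum_{k=2}^Kb_k-\eta\ \ge\ \E\{F(U)B_q\}-\sqrt\delta-\eta\ \ge\ \E\{M_qB_q\}-\sqrt\delta-2\eta\,.
\]
Let $\ell\to\infty$ and then $\eta\downarrow\sqrt{1-q}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:Proof}

\subsection{Choosing the martingale}

We use the following standard properties of the equation \eqref{eq:PDE}. They hold for every $\beta>0$ and all probability measures $\mu,\nu$ on $[0,1]$.

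\begin{proposition}[{\cite[Theorem 4, Lemmas 14 and 16]{JT16}}]\label{prop:PDE}
Equation \eqref{eq:PDE} has a unique weak solution $\Phi_\mu$. The derivatives $\partial_x^j\Phi_\mu$, $j\ge1$, are bounded and continuous, and satisfy the equations obtained by differentiating \eqref{eq:PDE} in $x$. The weak derivatives $\partial_t\partial_x^j\Phi_\mu$, $j\ge0$, are bounded. Moreover $|\partial_x\Phi_\mu|\le1$ and, for a constant $C_\beta$,
\begin{equation}\label{eq:Lip}
\|\Phi_\nu-\Phi_\mu\|_\infty+\|\partial_x\Phi_\nu-\partial_x\Phi_\mu\|_\infty\le C_\beta\int_0^1|\nu(t)-\mu(t)|\,\de t\,.
\end{equation}
\end{proposition}

This regularity is enough to apply It\^o's formula to $\Phi_\mu$ and $\partial_x\Phi_\mu$; see the appendix of \cite{JT16}.

Fix $\beta$, and write $\mu=\mu_\beta$ and $\Phi=\Phi_\mu$. Define the Parisi diffusion $X$ and the process $M$ by
\begin{equation}\label{eq:SDE}
X_t=\beta B_t+\beta^2\int_0^t\mu(s)M_s\,\de s\,,\qquad M_t=\partial_x\Phi(t,X_t)\,.
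\end{equation}
The drift is bounded and Lipschitz in $x$, so there is a unique strong solution. The space-time generator of $X$ is $\cL=\partial_t+\frac{\beta^2}{2}\partial_{xx}+\beta^2\mu(t)\,(\partial_x\Phi)\,\partial_x$. By \eqref{eq:PDE},
\begin{equation}\label{eq:Gen}
\cL\Phi=\frac{\beta^2}{2}\mu(t)(\partial_x\Phi)^2\,,\qquad \cL(\partial_x\Phi)=0\,.
\end{equation}
Hence $M$ is an $(\cF_t)$-martingale, with $|M_t|\le1$ and $\de M_t=\beta\,\partial_{xx}\Phi(t,X_t)\,\de B_t$. Put
\[
\rho(t)=\E M_t^2\,,\qquad G(s)=\int_s^1(\rho(t)-t)\,\de t\,,
\]
and note that $\rho$ is continuous.

\begin{lemma}\label{lem:Opt}
Every point in the support of $\mu$ minimizes $G$ over $[0,1]$.
\end{lemma}

\begin{proof}
Fix $s\in[0,1]$. For $\theta\in(0,1)$, let $\nu=(1-\theta)\mu+\theta\delta_s$ and $\Psi=\Phi_\nu$. The equations for $\Phi$ and $\Psi$ give
\[
\cL(\Phi-\Psi)=\frac{\beta^2}{2}\Big[(\nu(t)-\mu(t))(\partial_x\Psi)^2+\mu(t)(\partial_x\Psi-\partial_x\Phi)^2\Big]\,.
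\]
Here $\nu(t)-\mu(t)=\theta(\one_{t\ge s}-\mu(t))$, and $\partial_x\Psi=\partial_x\Phi+O(\theta)$ uniformly by \eqref{eq:Lip}. Apply It\^o's formula to $(\Phi-\Psi)(t,X_t)$, which vanishes at $t=1$. Using \eqref{eq:Par} and then Fubini's theorem, we get
\begin{align*}
0\le\Par_\beta(\nu)-\Par_\beta(\mu)&=\frac{\beta^2\theta}{2}\int_0^1(\one_{t\ge s}-\mu(t))(\rho(t)-t)\,\de t+O(\theta^2)\\
&=\frac{\beta^2\theta}{2}\Big(G(s)-\int G\,\de\mu\Big)+O(\theta^2)\,.
\end{align*}
So $G(s)\ge\int G\,\de\mu$ for every $s$. Since $G$ is continuous, equality holds on the support of $\mu$.
\end{proof}

\begin{lemma}\label{lem:Parisi}
Suppose that the support of $\mu$ is $[0,q]$. Then:
\begin{itemize}
\item[$(i)$] $\E M_t^2=t$ for all $t\le q$;
\item[$(ii)$] $\beta(1-q)\le1$;
\item[$(iii)$] $\Par_\beta(\mu)\le\beta\,\E\{M_qB_q\}+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\in[q,1]$ we have $\mu(t)=1$, so $e^\Phi$ solves the backward heat equation. This gives
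\begin{equation}\label{eq:Explicit}
\Phi(t,x)=\log2\cosh x+\frac{\beta^2}{2}(1-t)\,,\qquad M_t=\tanh X_t\qquad(q\le t\le1)\,.
\end{equation}

$(i)$ By Lemma \ref{lem:Opt}, $G$ is constant on $[0,q]$. If $q>0$, differentiate. If $q=0$, then $M_0=\tanh0=0$.

$(ii)$ Assume $q<1$. On $[q,1]$ we have $\de M_t=\beta(1-M_t^2)\,\de B_t$. By the It\^o isometry and Jensen's inequality, the right derivative of $\rho$ at $q$ is
\[
\beta^2\,\E\{(1-M_q^2)^2\}\ge\beta^2(1-q)^2\,.
\]
If it exceeded one, then $\rho(t)>t$ just to the right of $q$, and $G$ would take values below $G(q)$. This contradicts Lemma \ref{lem:Opt}.

$(iii)$ Let $J=\int_0^qt\,\mu(t)\,\de t$. It\^o's formula, \eqref{eq:Gen} and $(i)$ give $\Phi(0,0)=\E\,\Phi(q,X_q)-\beta^2J/2$. Also $\int_0^1t\,\mu(t)\,\de t=J+(1-q^2)/2$. Substituting these and \eqref{eq:Explicit} in \eqref{eq:Par},
\[
\Par_\beta(\mu)=\E\log2\cosh X_q-\beta^2J+\frac{\beta^2}{4}(1-q)^2\,.
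\]
By convexity, $\log2\cosh x\le\log2+x\tanh x$. By \eqref{eq:SDE} and the identity $\E\{M_tM_q\}=t$ for $t\le q$,
\[
\E\{X_q\tanh X_q\}=\E\{X_qM_q\}=\beta\,\E\{B_qM_q\}+\beta^2J\,.
\]
The terms in $J$ cancel, and $(ii)$ yields $\Par_\beta(\mu)\le\beta\,\E\{M_qB_q\}+\log2+1/4$. Finally, $\log2+1/4<1$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Take $\beta>\max\{\beta_0,1,(16/\eps)^2\}$ and $q=q_*(\beta)$. By Lemma \ref{lem:Parisi} we have $q\ge1-1/\beta>0$, and $M$ satisfies the hypotheses of Lemma \ref{lem:Approx}. The two lemmas give
\[
\sup_FV(F)\ge\frac{\Par_\beta(\mu_\beta)}{\beta}-\frac1\beta-\frac2{\sqrt\beta}>\frac{\Par_\beta(\mu_\beta)}{\beta}-\frac3{\sqrt\beta}\,.
\]
Fix a step function $F$ for which $V(F)$ exceeds the right-hand side, and run the algorithm of Section \ref{sec:Algo}. Since $F$ depends only on $\eps$, the cost is at most $C(\eps)n^2$.

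By Theorem \ref{thm:Guerra}, $\E\,\OPT_n\le\Par_\beta(\mu_\beta)/\beta$. Each $H_n(\bsigma)$ has variance $n/2$, so the Gaussian Poincar\'e inequality gives $\Var(\OPT_n)\le1/(2n)$. Together with Theorem \ref{thm:Value}, this shows that, with probability tending to one,
\[
\OPT_n-\frac1nH_n(\bsigma_*)\le\frac4{\sqrt\beta}\le\frac\eps4\,.
\]

It remains to check that $\OPT_n\ge1/4$ with probability tending to one. Apply Theorem \ref{thm:Value} to the function $\sign(u_1+u_2)$. In this case $D_1$ is uniform on $[-1,1]$, so $a_1=1/\sqrt3$, and $b_2=\E|U_1+U_2|/2=1/\sqrt\pi$. The limiting energy is $1/\sqrt{3\pi}>1/4$.
\end{proof}

\begin{remark}[Finding the table]\label{rem:Table}
The proof only needs $F$ to exist, but a suitable $F$ can also be computed from $\eps$. Enumerate the integers $\beta\geq 1$, the measures $\nu$ with finitely many rational atoms of rational mass, and the step functions $F$ with rational breakpoints. The numbers $V(F)$ and $\Par_\beta(\nu)$ are built from finitely many Gaussian integrals, and can be approximated to any accuracy. Stop once $V(F)>\Par_\beta(\nu)/\beta-\eps/5$ has been certified. By Theorem \ref{thm:Guerra}, any such $F$ will do. The search terminates by the proof above, by \eqref{eq:Lip}, and because $V$ is continuous in $L^2$ for fixed $K$. We make no claim about its efficiency.
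\end{remark}

\appendix

\section{An explicit version of the algorithm}\label{app:Explicit}

This appendix is not needed for Theorem \ref{thm:Main} and does not use Assumption \ref{ass:FRSB}. Take $F_K(u)=\sign(u_1+\dots+u_K)$, for which
\[
f_k(u_1,\dots,u_k)=\operatorname{erf}\bigg(\frac{u_1+\dots+u_k}{\sqrt{2(K-k)}}\bigg)\qquad(1\le k<K)\,.
\]
The algorithm then involves no information about the Parisi measure. It needs evaluations of the error function, which can be avoided by approximating $F_K$ in $L^2$ with a step function.

\begin{proposition}
We have
\[
\lim_{K\to\infty}V(F_K)=\frac2\pi\int_0^1(1-t^2)^{-1/4}\,\de t=\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(5/4)}\approx0.76276\,.
\]
\end{proposition}

\begin{proof}
By symmetry, $b_k=\E|U_1+\dots+U_K|/K=\sqrt{2/(\pi K)}$. Next, $\E\{f_k(U_1,\dots,U_k)^2\}$ is the expected product of the signs of two centered Gaussians with correlation $k/K$, which equals $(2/\pi)\arcsin(k/K)$. By the mean value theorem, there is $s_k\in((k-1)/K,k/K)$ such that
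\[
a_k^2=\frac2\pi\Big(\arcsin\frac kK-\arcsin\frac{k-1}K\Big)=\frac{2}{\pi K}\,(1-s_k^2)^{-1/2}\,.
\]
Hence $V(F_K)=\frac{2}{\pi K}\sum_{k=1}^{K-1}(1-s_k^2)^{-1/4}$. These Riemann sums converge to the stated integral, because the integrand is monotone and integrable.
\end{proof}

For comparison, numerical evaluation of Parisi's formula gives $\lim_n\OPT_n\approx0.76317$ \cite{CR02}, which is larger by less than $0.06\%$.

\end{document}
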